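\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{Isomorphisms between noncommutative weak-$L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Haagerup, Rosenthal and Sukochev \cite{HRS} showed that for $p\neq2$ the $L^p$ spaces of infinite dimensional hyperfinite semifinite von Neumann algebras fall into thirteen isomorphism classes. We solve the corresponding classification problem for weak-$L^p$ spaces, $1<p<\infty$: there are exactly three classes. In particular, the weak Schatten class $S^{p,\infty}$ is isomorphic to the weak-$L^p$ spaces of the hyperfinite factors of types $\mathrm{II}_1$ and $\mathrm{II}_\infty$. This is a noncommutative version of a theorem of Leung \cite{Le1}, and it contrasts with the known results for the Lorentz spaces $L^{p,q}$ with $q<\infty$. The weak-$L^p$ spaces of the free group factors are also isomorphic to $S^{p,\infty}$. In the opposite direction, for $p\ne2$, a $\mathrm{II}_1$ factor isomorphic to its own tensor square can have this property only if it is Connes embeddable. As a result, the property fails for some $\mathrm{II}_1$ factor with separable predual.
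\end{abstract}

\maketitle

\section{Introduction}

In this paper we classify, up to Banach space isomorphism, the weak-$L^p$ spaces over hyperfinite semifinite von Neumann algebras, and we study how far the answer extends beyond the hyperfinite case. Throughout, $\M$ is a von Neumann algebra with separable predual, $\tau$ is a normal semifinite faithful trace on $\M$, $1<p<\infty$, and $p'=p/(p-1)$. For a $\tau$-measurable operator $x$, put
\begin{equation}\label{eq:weak}
d_x(\lambda):=\tau\big(\mathbf 1_{(\lambda,\infty)}(|x|)\big),
\qquad
[x]_{p,\infty}:=\sup_{\lambda>0}\lambda\, d_x(\lambda)^{1/p}.
\end{equation}
The operators with $[x]_{p,\infty}<\infty$ form the space $L^{p,\infty}(\M)$, which is a Banach space under a norm equivalent to $[\,\cdot\,]_{p,\infty}$. For $B(\ell^2)$ with its usual trace $\Tr$, this is the weak Schatten class $S^{p,\infty}$. We write $\cR$ for the hyperfinite $\mathrm{II}_1$ factor, and $X\approx Y$ if the Banach spaces $X$ and $Y$ are isomorphic. Recall that $\M$ is \emph{subhomogeneous} if it is a finite direct sum of matrix algebras over abelian von Neumann algebras. The classification is as follows.

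\begin{theorem}\label{thm:hyp}
Let $1<p<\infty$, let $\M$ be infinite dimensional and hyperfinite, and let $\tau$ be any normal semifinite faithful trace on $\M$. Then $L^{p,\infty}(\M)$ is isomorphic to exactly one of the spaces
\[
\ell^\infty,\qquad \ell^{p,\infty},\qquad S^{p,\infty}.
\]
The last case occurs if and only if $\M$ is not subhomogeneous. In particular,
\begin{equation}\label{eq:three}
S^{p,\infty}\approx L^{p,\infty}(\cR)\approx L^{p,\infty}(\cR\vt B(\ell^2)).
\end{equation}
\end{theorem}

The new part of the theorem concerns algebras that are not subhomogeneous. The remaining case reduces to the commutative theory, which is due to Leung. He proved in \cite{Le1} that $\ell^{p,\infty}\approx L^{p,\infty}(0,1)\approx L^{p,\infty}(0,\infty)$, and in \cite[Theorem 7]{Le2} that an infinite dimensional weak-$L^p$ space over a countably generated $\sigma$-finite measure space is isomorphic to $\ell^\infty$ or to $\ell^{p,\infty}$.

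Let us compare \eqref{eq:three} with what is known on the rest of the Lorentz scale. Arazy and Lindenstrauss \cite{AL} showed that $L^p(0,1)$ does not embed into the Schatten class $S^p$ when $p\neq2$. For such $p$, Haagerup, Rosenthal and Sukochev \cite{HRS} found exactly thirteen isomorphism classes among the $L^p$ spaces of the algebras in Theorem~\ref{thm:hyp}, and the three factors in \eqref{eq:three} give three different classes. For $1\le q<\infty$ and $q\neq p$, Huang, Sadovskaya, Sukochev and Zanin \cite{HSSZ} proved that $\ell^{p,q}$, and hence $S^{p,q}$, does not embed into $L^{p,q}(\cR)$. More recently, Huang, Sukochev and Zanin \cite{HSZ1} answered a question from \cite{AHS} by showing that, for $q<\infty$, the space $L^{p,q}(0,1)$ embeds into $S^{p,q}$ only if $p=q=2$. Applied to the preduals, this shows that no isomorphism between $S^{p,\infty}$ and $L^{p,\infty}(\cR)$ is weak$^*$ continuous. In \cite{HSZ2} the same authors showed that many symmetric spaces over $\cR$ are isomorphic to a symmetric space over $\cR\vt B(\ell^2)$. The latter space has an $L^2$ tail, so it is not the last space in \eqref{eq:three}. To our knowledge, the classification at the endpoint $q=\infty$ has remained open, even for factors.

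We now leave the hyperfinite setting. We call $(\M,\tau)$ \emph{Connes embeddable} if, for every projection $e$ with $0<\tau(e)<\infty$, the algebra $e\M e$ with the trace $\tau/\tau(e)$ has a trace preserving embedding into an ultrapower $\cR^\omega$.

\begin{theorem}\label{thm:gen}
Let $1<p<\infty$. Suppose that $(\M,\tau)$ is Connes embeddable and not subhomogeneous, and that the Lorentz space $L^{p',1}(\M)$ has the bounded approximation property. Then
\[
L^{p,\infty}(\M)\approx S^{p,\infty}.
\]
This applies to the group factor of every countably infinite, residually finite, weakly amenable ICC group, and in particular to the free group factors.
\end{theorem}

The closest earlier results here concern $p=\infty$. Christensen and Sinclair \cite{CS} proved that an injective von Neumann algebra with separable predual which is not subhomogeneous is isomorphic to $B(\ell^2)$. Pisier \cite{Pi2} extended the Banach space isomorphism to the free group factors, by combining the QWEP property with an approximation property. Our proof of Theorem~\ref{thm:gen} uses such a combination inside Leung's scheme, which compares each space with an $\ell^\infty$-sum of finite dimensional ones.

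One might now expect all $\mathrm{II}_1$ factors to have the same weak-$L^p$ space. The next theorem shows that they do not.

\begin{theorem}\label{thm:conv}
Let $1<p<\infty$, $p\neq2$, and let $\M$ be a $\mathrm{II}_1$ factor with $\M\cong\M\vt\M$. If $L^{p,\infty}(\M)$ is isomorphic to a complemented subspace of $S^{p,\infty}$, then $\M$ is Connes embeddable. Consequently, there is a $\mathrm{II}_1$ factor $\M$ with separable predual such that $L^{p,\infty}(\M)\not\approx L^{p,\infty}(\cR)$ for every $p\neq2$.
\end{theorem}

The last assertion uses the negative solution of Connes' embedding problem \cite{MIP}. The word ``complemented'' cannot be omitted, because $S^{p,\infty}$ contains $\ell^\infty$, and hence contains the dual of every separable Banach space. To prove Theorem~\ref{thm:conv}, we convert the hypothesis into a factorization of finite dimensional pieces of $L^p(\M)$ through $\ell^\infty(S^p)$, with a loss that is logarithmic in the dimension. Tensor powers then produce an exponential gain, which beats this loss. The same factorization shows that the exponent $p$ is an isomorphic invariant.

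\begin{proposition}\label{prop:pq}
If $1<p,q<\infty$ and $S^{p,\infty}\approx S^{q,\infty}$, then $p=q$.
\end{proposition}

Theorems~\ref{thm:hyp} and~\ref{thm:gen} are proved in Section~\ref{sec2}, and Theorem~\ref{thm:conv} and Proposition~\ref{prop:pq} in Section~\ref{sec3}. A reformulation of Connes embeddability in terms of norm inequalities is deferred to the Appendix.

Two questions are left open. We do not know whether Theorem~\ref{thm:conv} holds without the assumption $\M\cong\M\vt\M$. If it does, then for $p\ne2$ and $\mathrm{II}_1$ factors with the approximation property in Theorem~\ref{thm:gen}, the relation $L^{p,\infty}(\M)\approx S^{p,\infty}$ is equivalent to Connes embeddability. We also do not know whether $L^{2,\infty}(\M)\approx S^{2,\infty}$ for every $\mathrm{II}_1$ factor $\M$.

\section{Proofs of Theorems \ref{thm:hyp} and \ref{thm:gen}}\label{sec2}

We first collect some standard facts; see \cite{FK,DPS}. Let $\mu_t(x):=\inf\{\lambda>0\colon d_x(\lambda)\le t\}$ and $\bar\mu_t(x):=t^{-1}\int_0^t\mu_r(x)\,dr$. For each $t>0$, the functional $\bar\mu_t$ is subadditive and satisfies $\bar\mu_t(axb)\le\|a\|_\infty\|b\|_\infty\bar\mu_t(x)$. We use the norms
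\[
\|x\|_{p,\infty}:=\sup_{t>0}t^{1/p}\bar\mu_t(x),
\qquad
\|y\|_{p',1}:=\int_0^\infty d_y(\lambda)^{1/p'}d\lambda=\frac1{p'}\int_0^\infty t^{-1/p}\mu_t(y)\,dt.
\]
Then $[x]_{p,\infty}\le\|x\|_{p,\infty}\le p'[x]_{p,\infty}$ and $\|x\|_{p,\infty}\le\|x\|_p$. The space $L^{p',1}(\M)$ is separable, and its dual is isometrically $L^{p,\infty}(\M)$ under the pairing $\tau(xy)$. An operator that is bounded on $L^1(\M)$ and on $\M$ is bounded on $L^{p',1}(\M)$, with at most the larger of the two norms. The union $\cF$ of all corners $e\M e$ with $\tau(e)<\infty$ is a dense subspace of $L^{p',1}(\M)$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|y\|_{p',1}\le\|y\|_\infty^{1/p}\|y\|_1^{1/p'},\qquad y\in\cF.
\end{equation}

Let $\Mat_n$ be the algebra of $n\times n$ matrices. Norms of matrices always refer to the unnormalized trace $\Tr$, and the resulting spaces are denoted $S^{p,\infty}_n$ and $S^{p',1}_n$. Fix a sequence $(n_k)_{k\ge1}$ of positive integers in which every positive integer occurs infinitely often, and set
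\[
Z:=\Big(\bigoplus_{k\ge1}S^{p,\infty}_{n_k}\Big)_{\ell^\infty}.
\]
Then $Z$ is isometric to $\ell^\infty(Z)$. By Pe\l czy\'nski's decomposition method (see \cite[Theorem 2]{Le2}), we have $X\approx Z$ as soon as each of $X$ and $Z$ is isomorphic to a complemented subspace of the other. The next two lemmas provide the two embeddings. The first adapts the lacunary construction in \cite[Section 2]{Le2}.

\begin{lemma}\label{lem:in}
If $\M$ is not subhomogeneous, then $Z$ is isomorphic to a complemented subspace of $L^{p,\infty}(\M)$.
\end{lemma}

\begin{proof}
Put $L_k:=\sum_{j<k}(n_j+2)$ and $N_k:=n_k(2n_k)^{L_k}$. The algebra $\M$ contains mutually orthogonal copies of the $\Mat_{N_k}$. Indeed, if $\M$ has a nonzero summand of type $\mathrm I_n$ for infinitely many $n$, we place them in different summands. Otherwise $\M$ has a nonzero summand of type $\mathrm I_\infty$ or $\mathrm{II}$. This contains infinitely many orthogonal nonzero corners of type $\mathrm I_\infty$ or $\mathrm{II}$, and each of them contains all matrix algebras. Replacing the matrix units $e_{ij}$ by $e_{i1}fe_{1j}$, where $0\ne f\le e_{11}$ is a projection of finite trace, we may assume that the minimal projections of the $k$-th copy have trace $v_k<\infty$.

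We choose inductively integers $0\le i_k\le L_k$ so that, with $w_k:=(2n_k)^{i_k}v_k$, the intervals
\[
I_k:=[w_k,2n_kw_k)
\]
are pairwise disjoint. This is possible because the $L_k+1$ candidates for $I_k$ are disjoint and have ratio of endpoints at least $2$, so each earlier $I_j$ meets at most $\log_2(2n_j)+2\le n_j+2$ of them. Embedding $\Mat_{n_k}$ into $\Mat_{N_k}$ with multiplicity $(2n_k)^{i_k}$, we obtain $*$-homomorphisms $\pi_k\colon\Mat_{n_k}\to\M$ with orthogonal ranges and $\tau\circ\pi_k=w_k\Tr$.

For $z=(z_k)\in Z$, let
\[
Jz:=\sum_k w_k^{-1/p}\pi_k(z_k).
\]
Suppose $\|z\|\le1$, fix $\lambda>0$, and put $t=\lambda^{-p}$. The $k$-th summand contributes $w_kd_{z_k}(\lambda w_k^{1/p})$ to $d_{Jz}(\lambda)$. This is at most $\min\{t,n_kw_k\}$, and it vanishes if $w_k\ge t$, since $\|z_k\|_\infty\le1$. Among the $k$ with $w_k<t$, at most one has $t\in I_k$. The others satisfy $I_k\subset(0,t)$ and $n_kw_k\le|I_k|$. Hence $d_{Jz}(\lambda)\le2\lambda^{-p}$, and $J\colon Z\to L^{p,\infty}(\M)$ is bounded.

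Define $P\colon L^{p,\infty}(\M)\to Z$ by
\[
\Tr\big((Px)_k\,a\big)=w_k^{-1/p'}\tau(x\pi_k(a)),\qquad a\in\Mat_{n_k}.
\]
Since $\|\pi_k(a)\|_{p',1}=w_k^{1/p'}\|a\|_{p',1}$, we have $\|P\|\le1$. Clearly $PJ=\id$.
\end{proof}

\begin{lemma}\label{lem:out}
If $(\M,\tau)$ is Connes embeddable and $L^{p',1}(\M)$ has the bounded approximation property, then $L^{p,\infty}(\M)$ is isomorphic to a complemented subspace of $Z$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that there is a bounded sequence of operators $T_k$ on $L^{p',1}(\M)$ converging strongly to the identity, each of the form
\begin{equation}\label{eq:T}
Ty=\sum_{j=1}^\nu\tau(a_jy)\,b_j,\qquad a_j,b_j\in\cF.
\end{equation}
By separability it is enough to approximate the identity, with a uniform bound on the norm, on a given finite subset of a corner $f\M f$ with $\tau(f)<\infty$. The hypothesis provides an approximant $T$ as in \eqref{eq:T}, except that $a_j\in L^{p,\infty}(\M)$ and $b_j\in L^{p',1}(\M)$. A small perturbation puts the $b_j$ in $\cF$. Since the operators $fa_jf$ are $\tau$-measurable, there are projections $e\le f$, with $\tau(f-e)$ arbitrarily small, for which all the $ea_je$ are bounded. The operator $y\mapsto T(eye)$ has the required form and has norm at most $\|T\|$. The claim follows, because
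\[
\|y-eye\|_{p',1}\le2\|y\|_\infty\,\tau(f-e)^{1/p'},\qquad y\in f\M f.
\]

\noindent\textbf{Step 2.} Fix $k$, and write $T=T_k$ as in \eqref{eq:T}, with each of the families $(a_j)$ and $(b_j)$ linearly independent. All these elements lie in one corner $e\M e$ of finite trace. By Connes embeddability, there are uniformly bounded matrices $a_j^{(i)},b_j^{(i)}\in\Mat_{m_i}$ whose joint $*$-moments with respect to $w_i\Tr$, where $w_i:=\tau(e)/m_i$, converge as $i\to\infty$ to those of $a_j,b_j$ with respect to $\tau$. Set
\[
\alpha_j^{(i)}:=w_i^{1/p}a_j^{(i)},\qquad\beta_j^{(i)}:=w_i^{1/p'}b_j^{(i)},
\]
so that $\Tr(\alpha_j^{(i)}\beta_l^{(i)})\to\tau(a_jb_l)$.

Let $c\in\mathbb C^\nu$. The spectral distribution of $|\sum_jc_ja_j^{(i)}|$ with respect to $w_i\Tr$ converges weakly to that of $|\sum_jc_ja_j|$. The corresponding singular value functions therefore converge boundedly and almost everywhere on $(0,\tau(e))$, and so in $L^p(0,\tau(e))$. The same holds for the $b_j$. It follows that
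\[
\Big\|\sum_jc_j\alpha_j^{(i)}\Big\|_{p,\infty}\to\Big\|\sum_jc_ja_j\Big\|_{p,\infty},
\qquad
\Big\|\sum_jc_j\beta_j^{(i)}\Big\|_{p',1}\to\Big\|\sum_jc_jb_j\Big\|_{p',1}.
\]
These are seminorms on $\mathbb C^\nu$ converging pointwise to norms, so the convergence is uniform on the unit sphere. Now $T^*x=\sum_j\tau(xb_j)a_j$. Hence, for $i$ large, the maps
\[
U_kx:=\sum_j\tau(xb_j)\alpha_j^{(i)},\qquad V_ky:=\sum_j\tau(a_jy)\beta_j^{(i)},
\]
from $L^{p,\infty}(\M)$ to $S^{p,\infty}_{m_i}$ and from $L^{p',1}(\M)$ to $S^{p',1}_{m_i}$ respectively, have norm at most $2\|T_k\|$. Since $\tau(xT^2y)=\sum_{j,l}\tau(xb_j)\tau(a_jb_l)\tau(a_ly)$, we may also take $i$ so large that
\begin{equation}\label{eq:UV}
\big|\Tr(U_kx\,V_ky)-\tau(x\,T_k^2y)\big|\le k^{-1}\|x\|_{p,\infty}\|y\|_{p',1}
\end{equation}
for all $x$ and $y$. Fix such an $i$, and write $m(k):=m_i$.

\noindent\textbf{Step 3.} The space $Z':=(\bigoplus_kS^{p,\infty}_{m(k)})_{\ell^\infty}$ is isometric to a complemented subspace of $Z$. Let $\omega$ be a free ultrafilter on $\mathbb N$. Define bounded operators $J\colon L^{p,\infty}(\M)\to Z'$ and $P\colon Z'\to L^{p,\infty}(\M)$ by
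\[
Jx:=(U_kx)_k,\qquad\tau\big((Pz)y\big):=\lim_{k\to\omega}\Tr(z_k\,V_ky)\quad\text{for }y\in L^{p',1}(\M).
\]
Since $T_k^2\to\id$ strongly, \eqref{eq:UV} gives $PJ=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The two lemmas and the decomposition method give $L^{p,\infty}(\M)\approx Z$. The algebra $B(\ell^2)$ also satisfies the hypotheses, so $S^{p,\infty}\approx Z$.

Now let $\M$ be the factor of a group $\Gamma$ as in the statement. It is of type $\mathrm{II}_1$, and it is Connes embeddable because $\Gamma$ is residually finite. Weak amenability provides finitely supported functions on $\Gamma$, tending pointwise to $1$, whose Fourier multipliers are uniformly bounded on $\M$ and on $L^1(\M)$, and hence on $L^{p',1}(\M)$. These finite rank operators converge to the identity on the group algebra, which is dense in $L^{p',1}(\M)$ by Kaplansky's density theorem and \eqref{eq:holder}. So $L^{p',1}(\M)$ has the bounded approximation property. For the weak amenability of free groups, which goes back to Haagerup \cite{Ha1}, see \cite[Section 12.3]{BO}.
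\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
We distinguish two cases.

\noindent\textbf{Case 1. $\M$ is not subhomogeneous.} Each corner $e\M e$ with $\tau(e)<\infty$ is injective, so by Connes' theorem \cite{Co} it is generated by an increasing sequence of finite dimensional unital subalgebras. In particular, $\M$ is Connes embeddable. Let $\mathcal E_k$ be the trace preserving conditional expectations onto these subalgebras. The maps $y\mapsto\mathcal E_k(eye)$ are finite rank contractions on $L^{p',1}(\M)$, and by \eqref{eq:holder} they converge to the identity on $e\M e$. Every finite subset of $\cF$ lies in such a corner, so $L^{p',1}(\M)$ has the bounded approximation property. Theorem~\ref{thm:gen} gives $L^{p,\infty}(\M)\approx S^{p,\infty}$.

\noindent\textbf{Case 2. $\M$ is subhomogeneous.} Write $\M=\bigoplus_{n\le N}\Mat_n\otimes L^\infty(\Omega_n)$, with the measures chosen so that $\tau=\bigoplus_n\Tr\otimes\int_{\Omega_n}$. Taking matrix entries, we see that $L^{p,\infty}(\M)\approx L^{p,\infty}(\Omega)$, where $\Omega$ is the disjoint union of $n^2$ copies of each $\Omega_n$. By \cite[Theorem 7]{Le2}, this space is isomorphic to $\ell^\infty$ or to $\ell^{p,\infty}$.

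It remains to separate the three spaces. As noted in \cite{Le2}, $\ell^\infty$ has the Dunford--Pettis property and $\ell^{p,\infty}$ does not. For the third space we use a theorem of Lewis \cite{Lew}: if the completion of the finite rank operators on $\ell^2$ under a unitarily invariant crossnorm has local unconditional structure, then that norm is equivalent to the Hilbert--Schmidt norm. The completion under $\|\cdot\|_{p,\infty}$ has bidual $S^{p,\infty}$, so it would have local unconditional structure if $S^{p,\infty}$ were isomorphic to a Banach lattice. But $\|\cdot\|_{p,\infty}$ is not equivalent to $\|\cdot\|_2$, as one sees from projections if $p\ne2$, and from the matrices $\operatorname{diag}(j^{-1/2})_{j\le n}$ if $p=2$. Thus $S^{p,\infty}$ is isomorphic to neither $\ell^\infty$ nor $\ell^{p,\infty}$.
\end{proof}

\section{Obstructions to isomorphism with a weak Schatten class}\label{sec3}

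In this section we prove Proposition~\ref{prop:pq} and Theorem~\ref{thm:conv}. Weak-$L^p$ norms are not multiplicative under tensor products, so we begin by trading them for $L^p$ norms, both in the domain and in the target.

In the domain we use the fact that multiplication by $t^{-1/p}$ in a new variable turns an $L^p$ norm into a weak-$L^p$ norm. For functions, this level set computation appears in the proof of \cite[Theorem 1.1]{GY}. For operators, it underlies Haagerup's construction of $L^p$ spaces \cite{Ha2}. We need it together with a dual estimate.

\begin{lemma}\label{lem:lift}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and equip $\widetilde\cN:=\cN\vt L^\infty(0,1)$ with the product trace $\tilde\tau$. For every finite dimensional subspace $W\subset\cN$, there are linear maps $\iota\colon\cN\to L^{p,\infty}(\widetilde\cN)$ and $\kappa\colon W\to L^{p',1}(\widetilde\cN)$ such that, for $x\in\cN$ and $y\in W$,
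\[
\|\iota x\|_{p,\infty}\le p'\|x\|_p,\qquad\|\kappa y\|_{p',1}\le\|y\|_{p'},\qquad\tilde\tau(\iota x\,\kappa y)=\tau(xy).
\]
\end{lemma}

\begin{proof}
Let $\iota x:=x\otimes t^{-1/p}$. For $\lambda>0$,
\begin{equation}\label{eq:level}
d_{\iota x}(\lambda)=\int_0^1d_x(\lambda t^{1/p})\,dt\le\lambda^{-p}\int_0^\infty pr^{p-1}d_x(r)\,dr=\lambda^{-p}\|x\|_p^p,
\end{equation}
which gives the first estimate. For $0<\varepsilon<1$, let $g(t):=t^{-1/p'}\mathbf 1_{(\varepsilon,1)}(t)$ and $\kappa y:=(y\otimes g)/\log(1/\varepsilon)$. The identity for the traces is immediate. Choose $A\ge1$ with $\|y\|_\infty\le A\|y\|_{p'}$ on $W$, and let $y\in W$ with $\|y\|_{p'}=1$. By \eqref{eq:level} with $p'$ in place of $p$, we have $d_{y\otimes g}(\lambda)\le\min\{1,\lambda^{-p'}\}$. Also $d_{y\otimes g}(\lambda)=0$ for $\lambda\ge A\varepsilon^{-1/p'}$. Therefore
\[
\|y\otimes g\|_{p',1}\le1+\log A+\frac1{p'}\log\frac1\varepsilon,
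\]
and this is at most $\log(1/\varepsilon)$ if $\varepsilon$ is small enough.
\end{proof}

In the target we cut the operators into blocks, each of which sees only about $\log D$ dyadic scales of singular values, where $D$ is the dimension of the spaces involved.

\begin{lemma}\label{lem:blocks}
Let $1<q<\infty$ and $D\ge2$, and let $V\subset S^{q,\infty}$ and $W\subset S^{q',1}$ be subspaces of dimension at most $D$. There are linear maps $\Pi_l$, $l\ge0$, on $B(\ell^2)$, each with range in a finite dimensional corner, such that for $\xi\in V$ and $\eta\in W$,
\[
\sup_l\|\Pi_l\xi\|_q\lesssim_q(\log D)\|\xi\|_{q,\infty},\qquad
\sum_l\|\Pi_l\eta\|_{q'}\lesssim_q\|\eta\|_{q',1},
\]
and $\Tr(\xi\eta)=\sum_l\Tr(\Pi_l\xi\,\Pi_l\eta)$.
\end{lemma}

\begin{proof}
Let $K=2^h$ be the least power of $2$ with $K\ge(4D)^{\max\{q,q'\}}$, so that $h\lesssim_q\log D$. Choose Auerbach bases of $V$ and of $W$. They consist of unit vectors, and every unit vector has coefficients of modulus at most $1$. Fix a Schmidt expansion of each basis element. For $l\ge0$, let $e_l$ be the projection onto the span of the left and right singular vectors in the first $K^l$ terms of all these expansions, and let $e_{-1}:=0$. The $e_l$ increase, and $\Tr e_l\le4DK^l\le K^{l+1}$. Define
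\[
\Pi_l\zeta:=e_l\zeta e_l-e_{l-1}\zeta e_{l-1}.
\]
Each $\Pi_l$ is idempotent and symmetric for the trace pairing, so $\sum_{l\le L}\Tr(\Pi_l\xi\,\Pi_l\eta)=\Tr(\xi\,e_L\eta e_L)$. This tends to $\Tr(\xi\eta)$ as $L\to\infty$, because the Schmidt expansions of the basis elements of $W$ converge in $S^{q',1}$.

If $\zeta$ is a basis element, then $(1-e_{l-1})\zeta$ and $\zeta(1-e_{l-1})$ have operator norm at most $\mu_{K^{l-1}}(\zeta)$. (For $l=0$, note that $\mu_t(\zeta)=\|\zeta\|_\infty$ when $t<1$.) Hence
\begin{equation}\label{eq:b1}
\|\Pi_l\zeta\|_\infty\le2\mu_{K^{l-1}}(\zeta).
\end{equation}
For arbitrary $\zeta$, we have
\begin{equation}\label{eq:b2}
\mu_t(\Pi_l\zeta)\le2\bar\mu_t(\zeta)\,\mathbf 1_{(0,K^{l+1})}(t).
\end{equation}
Now let $\zeta$ be a unit vector of $V$ or of $W$, let $(\zeta_i)$ be the basis of that space, and let $r=q$ or $r=q'$ respectively. Put $\sigma_j(\zeta):=2^{j/r}\bar\mu_{2^j}(\zeta)$ for $j\in\mathbb Z$. We estimate $\mu_t(\Pi_l\zeta)$ by applying \eqref{eq:b1} to the $\zeta_i$ when $t<K^{l-2}$, and by \eqref{eq:b2} on the dyadic intervals between $K^{l-2}$ and $K^{l+1}$. Since $K^{-1/r}\le1/D$, this yields
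\begin{equation}\label{eq:b3}
\|\Pi_l\zeta\|_r\le\frac2D\sum_i\sigma_{h(l-1)}(\zeta_i)+2\sum_{j=h(l-2)}^{h(l+1)-1}\sigma_j(\zeta).
\end{equation}
For unit vectors of $V$ we have $\sigma_j\le1$, so \eqref{eq:b3} is at most $2+6h$. For unit vectors of $W$,
\[
\sum_{j\in\mathbb Z}\sigma_j(\zeta)=\int_0^\infty\mu_t(\zeta)\sum_{2^j>t}2^{-j/q}\,dt\lesssim_q\int_0^\infty t^{-1/q}\mu_t(\zeta)\,dt\lesssim_q1.
\]
Each $j$ occurs in the last sum in \eqref{eq:b3} for at most three values of $l$. Summing \eqref{eq:b3} over $l$ therefore completes the proof.
\end{proof}

These two lemmas combine to give the factorization mentioned in the Introduction.

\begin{lemma}\label{lem:fact}
Let $1<p,q<\infty$, and let $\M$ be a $\mathrm{II}_1$ factor with $\M\cong\M\vt\M$. Suppose that $L^{p,\infty}(\M)$ is isomorphic to a complemented subspace of $S^{q,\infty}$. Then there is a constant $C$ with the following property. Let $n,k\ge1$ and $D\ge2$. Equip $\cN:=\Mat_n\otimes\M^{\overline\otimes k}$ with the product $\tau$ of $\Tr$ and the tracial state, and let $V,W\subset\cN$ be subspaces of dimension at most $D$. Then there are linear maps $T_l$ on $V$ and $T_l'$ on $W$, $l\ge0$, with values in a matrix algebra depending on $l$, such that for $x\in V$ and $y\in W$,
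\begin{equation}\label{eq:fact}
\sup_l\|T_lx\|_q\le C(\log D)\|x\|_p,\qquad\sum_l\|T_l'y\|_{q'}\le C\|y\|_{p'},
\end{equation}
and $\tau(xy)=\sum_l\Tr(T_lx\,T'_ly)$.
\end{lemma}

\begin{proof}
The conclusion is unchanged if $\tau$ is multiplied by a constant $c>0$, since we may multiply $T_l$ by $c^{1/p}$ and $T_l'$ by $c^{1/p'}$. So we may normalize $\tau$. Then $\cN\vt L^\infty(0,1)$ has a trace preserving embedding into $\M^{\overline\otimes(k+2)}\cong\M$, and we may regard the maps $\iota$ and $\kappa$ of Lemma~\ref{lem:lift} as taking values in $L^{p,\infty}(\M)$ and $L^{p',1}(\M)$.

Fix bounded operators $J\colon L^{p,\infty}(\M)\to S^{q,\infty}$ and $P\colon S^{q,\infty}\to L^{p,\infty}(\M)$ with $PJ=\id$. Then $P^*\kappa(W)$ is a finite dimensional subspace of $(S^{q,\infty})^*=(S^{q',1})^{**}$. By the principle of local reflexivity, there is a linear map $Q\colon W\to S^{q',1}$ with $\|Qy\|_{q',1}\le2\|P\|\|y\|_{p'}$ and
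\[
\Tr(J\iota x\,Qy)=\langle P^*\kappa y,J\iota x\rangle=\tau(xy),\qquad x\in V,\ y\in W.
\]
Apply Lemma~\ref{lem:blocks} to $J\iota(V)$ and $Q(W)$, and set $T_l:=\Pi_lJ\iota$ and $T_l':=\Pi_lQ$.
\end{proof}

We will test this factorization on random elements. Suppose $X$ is a linear form in finitely many independent standard Gaussian variables, or a bilinear form in two independent such families, with coefficients in a normed space. Then $(\E\|X\|^r)^{1/r}\lesssim_r\E\|X\|$ for $1\le r<\infty$; see \cite[Section 3.2]{LT}. So if $X$ and $Y$ are of this kind, with values in $V$ and $W$ respectively, then the H\"older and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:test}
|\E\,\tau(XY)|\lesssim\Big(\sup_l\E\|T_lX\|_q\Big)\Big(\sum_l\E\|T_l'Y\|_{q'}\Big).
\end{equation}
No independence between $X$ and $Y$ is needed here.

For $m\le n$, let $G$, $G'$ and $H$ be independent random matrices of sizes $n\times m$, $m\times n$ and $n\times n$, whose entries are independent centered real Gaussian variables of variance $1/n$. We will use the standard facts
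\begin{equation}\label{eq:gauss}
\E\,G^*G=\E\,G'G'^*=1_m,\qquad\E\|G\|_\infty,\ \E\|G'\|_\infty,\ \E\|H\|_\infty\le2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:pq}]
By Theorem~\ref{thm:hyp}, $L^{p,\infty}(\cR)\approx S^{q,\infty}$. Let $n\ge2$, and apply Lemma~\ref{lem:fact} with $\M=\cR$, $V=W=\Mat_n\otimes1$ and $D=n^2$. Take $m=1$, $X:=GG'$ and $Y:=X^*$. These matrices have rank one, $\E\Tr(XY)=1$, and $\E\|X\|_r=\E\|Y\|_r\le1$ for every $r$.

Let $X_1,\dots,X_n$ be independent copies of $X$. Their sum is distributed as the product of two independent copies of $H$, so $\E\|\sum_iX_i\|_r\le4n^{1/r}$. The $X_i$ are symmetric, and $S^q$ has cotype $\tilde q:=\max\{q,2\}$ (see \cite{PX}). Hence, for every $l$,
\[
n^{1/\tilde q}\,\E\|T_lX\|_q\le\E\Big(\sum_i\|T_lX_i\|_q^{\tilde q}\Big)^{1/\tilde q}\lesssim\E\Big\|T_l\sum_iX_i\Big\|_q\lesssim n^{1/p}\log n.
\]
By \eqref{eq:fact} and \eqref{eq:test}, we get $1\lesssim n^{1/p-1/\tilde q}\log n$ for all $n$, so $p\le\max\{q,2\}$. Using instead the cotype of $S^{q'}$ for each $T_l'$, and summing over $l$, we get
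\[
\sum_l\E\|T'_lY\|_{q'}\lesssim n^{1/p'-1/\max\{q',2\}},
\]
and so $p'\le\max\{q',2\}$. Thus $p$ lies between $q$ and $2$. By symmetry $q$ lies between $p$ and $2$, and therefore $p=q$.
\end{proof}

The maps in Lemma~\ref{lem:fact} are merely bounded, and need not respect any matrix structure. The next lemma shows that inequalities with matrix coefficients nevertheless survive them on average. (Matrix amplification is also used to pass from bounded to completely bounded maps in \cite{HP}.) We need Lust-Piquard's noncommutative Khintchine inequality \cite{LP} and its iterated form; see \cite{HP} and \cite[Section 9.8]{Pi1}. The latter states that if $2\le s<\infty$, the $c_{IJ}$ are matrices, and $g_I,g'_J$ are independent standard Gaussian variables, then $\E\|\sum_{I,J}g_Ig_J'c_{IJ}\|_s$ is equivalent, with constants depending only on $s$, to the largest of the four numbers
\begin{equation}\label{eq:four}
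\begin{gathered}
\Big\|\sum_{I,J}e_{IJ}\otimes c_{IJ}\Big\|_s,\qquad
\Big\|\sum_{I,J}e_{JI}\otimes c_{IJ}\Big\|_s,\\
\Big\|\Big(\sum_{I,J}c_{IJ}^*c_{IJ}\Big)^{1/2}\Big\|_s,\qquad
\Big\|\Big(\sum_{I,J}c_{IJ}c_{IJ}^*\Big)^{1/2}\Big\|_s.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:chaos}
Let $2<s<\infty$, and let $E$ be a complex vector space. Suppose that $a=(a_{ij})$ and $b=(b_{ij})$ in $\Mat_m\otimes E$ satisfy
\begin{equation}\label{eq:dom}
\|(\id\otimes u)a\|_s\le\|(\id\otimes u)b\|_s
\end{equation}
for every linear map $u$ from $E$ to a matrix algebra. Then for every linear map $T$ from $\Mat_n\otimes E$ to a matrix algebra,
\[
\E\|T(GaG')\|_s\lesssim_s\E\|T(GbG')\|_s+n^{-1/2}\sum_{i,j=1}^m\E\|T(H\otimes a_{ij})\|_s.
\]
\end{lemma}

\begin{proof}
We have $T(GaG')=\sum_{I,J}g_Ig'_Jc_{IJ}$, where $I=(i,\alpha)$, $J=(j,\beta)$, $g_I=\sqrt n\,G_{\alpha i}$, $g'_J=\sqrt n\,G'_{j\beta}$, and
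\[
c_{IJ}=n^{-1}T(e_{\alpha\beta}\otimes a_{ij}).
\]
Define linear maps on $E$ by
\[
u_1(x):=\frac1n\sum_{\alpha,\beta}e_{\alpha\beta}\otimes T(e_{\alpha\beta}\otimes x),\qquad
u_2(x):=\frac1n\sum_{\alpha,\beta}e_{\alpha\beta}\otimes T(e_{\alpha\beta}\otimes x)^{\mathsf t},
\]
where $\mathsf t$ denotes the transpose. The first number in \eqref{eq:four} is $\|(\id\otimes u_1)a\|_s$. Transposing the whole matrix, we see that the second is $\|(\id\otimes u_2)a\|_s$. By \eqref{eq:dom}, they are at most the corresponding numbers for $b$, and those are $\lesssim_s\E\|T(GbG')\|_s$.

By the triangle inequality and the Khintchine inequality, the third number is at most
\[
\frac1n\sum_{i,j}\Big\|\Big(\sum_{\alpha,\beta}|T(e_{\alpha\beta}\otimes a_{ij})|^2\Big)^{1/2}\Big\|_s\lesssim_s\frac1n\sum_{i,j}\E\|T(\sqrt n\,H\otimes a_{ij})\|_s.
\]
The fourth is estimated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
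Assume that $L^{p,\infty}(\M)$ is isomorphic to a complemented subspace of $S^{p,\infty}$, but that $\M$ is not Connes embeddable. Let $s:=\max\{p,p'\}>2$. By Proposition~\ref{prop:cert} in the Appendix, there are $A_j,B_j\in\Mat_{m_0}$ and $x_j\in\M$, $1\le j\le\nu$, such that
\begin{equation}\label{eq:AB}
\Big\|\sum_jA_j\otimes z_j\Big\|_s\le\Big\|\sum_jB_j\otimes z_j\Big\|_s
\end{equation}
for all square matrices $z_1,\dots,z_\nu$ of a common size, while
\begin{equation}\label{eq:theta}
\Big\|\sum_jA_j\otimes x_j\Big\|_s=1,\qquad\theta:=\Big\|\sum_jB_j\otimes x_j\Big\|_s<1.
\end{equation}

Let $k\ge1$. All implicit constants below are independent of $k$. Put $m:=m_0^k$, let $E\subset\M^{\overline\otimes k}$ be the span of the tensors $x_{j_1}\otimes\dots\otimes x_{j_k}$, and regard
\[
a:=\Big(\sum_jA_j\otimes x_j\Big)^{\otimes k},\qquad b:=\Big(\sum_jB_j\otimes x_j\Big)^{\otimes k}
\]
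as elements of $\Mat_m\otimes E$. Then $\|a\|_s=1$ and $\|b\|_s=\theta^k$. Moreover \eqref{eq:dom} holds. Indeed, in
\[
(\id\otimes u)a=\sum_{j_1,\dots,j_k}A_{j_1}\otimes\dots\otimes A_{j_k}\otimes u(x_{j_1}\otimes\dots\otimes x_{j_k})
\]
we may replace $A$ by $B$ in one tensor factor at a time, and by \eqref{eq:AB} no step decreases the norm.

Let $y:=|a|^{s-2}a^*\in\Mat_m\otimes\M^{\overline\otimes k}$, so that $\|y\|_{s'}=1$ and $\tau(ay)=1$, and let $F$ be the span of the $m^2$ entries of $y$. Let $n$ be the least integer with
\[
m^2n^{1/s-1/2}\le2^{-k}.
\]
Then $n\ge m$. The spaces $\Mat_n\otimes E$ and $\Mat_n\otimes F$ have dimension at most $D:=n^2\max\{\nu^k,m^2\}$, and $\log D\lesssim k$. Consider the random elements
\[
X:=GaG'\in\Mat_n\otimes E,\qquad Y:=G'^*yG^*\in\Mat_n\otimes F.
\]
By \eqref{eq:gauss},
\begin{equation}\label{eq:XY}
\E\,\tau(XY)=\E\,\tau(G^*G\,a\,G'G'^*y)=1,\qquad\E\|Y\|_{s'}\le4.
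\end{equation}
Since $\|a_{ij}\|_s\le1$ and $\E\|H\|_s\le2n^{1/s}$, we also have
\begin{equation}\label{eq:small}
\E\|GbG'\|_s+n^{-1/2}\sum_{i,j}\E\|H\otimes a_{ij}\|_s\lesssim\theta^k+2^{-k}.
\end{equation}

\noindent\textbf{Case 1. $p>2$.} Here $s=p$. Apply Lemma~\ref{lem:fact} with $q=p$, $V=\Mat_n\otimes E$ and $W=\Mat_n\otimes F$. Lemma~\ref{lem:chaos} for each $T_l$, together with \eqref{eq:fact}, \eqref{eq:XY} and \eqref{eq:small}, gives
\[
\sup_l\E\|T_lX\|_p\lesssim k(\theta^k+2^{-k}),\qquad\sum_l\E\|T_l'Y\|_{p'}\lesssim1.
\]

\noindent\textbf{Case 2. $p<2$.} Here $s=p'$. Apply Lemma~\ref{lem:fact} with $q=p$, $V=\Mat_n\otimes F$ and $W=\Mat_n\otimes E$. We now use Lemma~\ref{lem:chaos} for each $T_l'$ and sum over $l$. This gives
\[
\sup_l\E\|T_lY\|_p\lesssim k,\qquad\sum_l\E\|T_l'X\|_{p'}\lesssim\theta^k+2^{-k}.
\]

In both cases \eqref{eq:test} and \eqref{eq:XY} yield $1\lesssim k(\theta^k+2^{-k})$, which is false for large $k$. This proves the first assertion.

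Finally, by \cite{MIP} there is a $\mathrm{II}_1$ factor with separable predual that is not Connes embeddable. Its countably infinite tensor power $\M$ is again such a factor, and $\M\cong\M\vt\M$. By the first assertion and \eqref{eq:three}, $L^{p,\infty}(\M)\not\approx L^{p,\infty}(\cR)$ for every $p\ne2$.
\end{proof}

\section{Appendix: Connes embeddability and norm inequalities}

The proof of Theorem~\ref{thm:conv} used the following proposition. It is a form of the known principle that matricial $L^s$ norms determine the underlying algebra; see Junge, Ruan and Sherman \cite{JRS}, de la Salle \cite{dlS}, and, for $s=1$, Kirchberg \cite{Ki}. We give a direct proof of the version we need.

\begin{proposition}\label{prop:cert}
Let $2<s<\infty$, and let $\M$ be a $\mathrm{II}_1$ factor, with tracial state $\tau$, that is not Connes embeddable. Then there are $m_0,\nu\ge1$, matrices $A_j,B_j\in\Mat_{m_0}$ and elements $x_j\in\M$, $1\le j\le\nu$, satisfying \eqref{eq:AB} and \eqref{eq:theta}.
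\end{proposition}

\begin{proof}
We assume that no such data exist, and show that $\M$ is Connes embeddable. Let $\Gamma$ be a countable group of unitaries generating $\M$. Enumerate the finitely supported maps from $\Gamma$ to the $2\times2$ matrices over $\mathbb Q+i\mathbb Q$ as $c_1,c_2,\dots$. For a family $z=(z_u)_{u\in\Gamma}$ of square matrices of a common size, put
\[
\Phi_l(z):=\Big\|\sum_uc_l(u)\otimes z_u\Big\|_s^s,\qquad\text{and let}\qquad\rho_l:=\Big\|\sum_uc_l(u)\otimes u\Big\|_s^s.
\]
For each $L$, the vectors $(\Phi_l(z))_{l\le L}$ form a convex cone in $\mathbb R^L$, as one sees by taking direct sums and scalar multiples. If $(\rho_l)_{l\le L}$ were outside its closure, there would be real numbers $\gamma_l$ with $\sum_l\gamma_l\Phi_l(z)\le0<\sum_l\gamma_l\rho_l$ for all $z$. The matrices
\[
A_u:=\bigoplus_{l\le L}(\gamma_l^+)^{1/s}c_l(u),\qquad B_u:=\bigoplus_{l\le L}(\gamma_l^-)^{1/s}c_l(u)
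\]
vanish for all but finitely many $u$. They would satisfy \eqref{eq:AB}, and also \eqref{eq:theta} with $x_u=\lambda u$ for a suitable $\lambda>0$, contrary to our assumption. Hence there are families $z^{(k)}$, of size $N_k$ say, with $\Phi_l(z^{(k)})\to\rho_l$ for every $l$.

We suppress the index $k$; limits are taken as $k\to\infty$. Multiplying all the $z_u$ on the left by one unitary, we may assume that $h:=z_1\ge0$. Note that $\|z_u\|_s\to1$ for every $u$. Write $z_u=U_u|z_u|=|z_u^*|U_u$ with $U_u$ unitary. We use two facts. First, $S^{s/2}$ is uniformly convex \cite{PX}. Second, the maps $c\mapsto c^{1/2}$ from $S^{s/2}$ to $S^s$, and $c\mapsto c^s$ from $S^s$ to $S^1$, are uniformly continuous on bounded sets of positive operators \cite{Ri}.

The column with entries $1,u$ has $L^s$ norm $\sqrt2$, so $\|h^2+z_u^*z_u\|_{s/2}\to2$. By uniform convexity, $\|z_u^*z_u-h^2\|_{s/2}\to0$. Using rows instead, $\|z_uz_u^*-h^2\|_{s/2}\to0$. Taking square roots, we obtain
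\begin{equation}\label{eq:a1}
\|z_u-U_uh\|_s\to0,\qquad\|z_u-hU_u\|_s\to0.
\end{equation}
Thus $\|U_uhU_u^*-h\|_s\to0$, and consequently
\begin{equation}\label{eq:a2}
\|U_uh^sU_u^*-h^s\|_1\to0.
\end{equation}

Next, for $u,v\in\Gamma$, the matrix
\[
\begin{pmatrix}1&v\\u&uv\end{pmatrix}=\begin{pmatrix}1\\u\end{pmatrix}\begin{pmatrix}1&v\end{pmatrix}
\]
has $L^s$ norm $2$, and each of its columns has norm $\sqrt2$. Let $\xi$ be the column with entries $h,z_u$, and let $\eta$ be the column with entries $z_v,z_{uv}$. Then $\|\xi\xi^*\|_{s/2}\to2$, $\|\eta\eta^*\|_{s/2}\to2$ and $\|\xi\xi^*+\eta\eta^*\|_{s/2}\to4$. By uniform convexity, $\|\xi\xi^*-\eta\eta^*\|_{s/2}\to0$, and the lower left entry gives $\|z_uh-z_{uv}z_v^*\|_{s/2}\to0$. In view of \eqref{eq:a1}, this means that $\|(U_u-U_{uv}U_v^*)h^2\|_{s/2}\to0$. By H\"older's inequality,
\begin{equation}\label{eq:a3}
\Tr(U_u^*U_{uv}U_v^*h^s)\to1.
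\end{equation}

Let $\mathcal H:=\bigoplus_k\mathbb C^{N_k}$ and $\mathbf U_u:=\bigoplus_kU_u^{(k)}$, and let $\mathcal A\subset B(\mathcal H)$ be the $C^*$-algebra generated by the $\mathbf U_u$. Regarding $h^{(k)}$ as a finite rank operator on $\mathcal H$, define a state on $B(\mathcal H)$ by
\[
\varphi(T):=\lim_{k\to\omega}\Tr\big(T(h^{(k)})^s\big).
\]
By \eqref{eq:a2}, $\varphi$ is invariant under conjugation by each $\mathbf U_u$, so its restriction to $\mathcal A$ is an amenable trace. By the theorem of Connes and Kirchberg \cite[Theorem 6.2.7]{BO}, there are unital completely positive maps from $\mathcal A$ to matrix algebras which are asymptotically multiplicative in the normalized Hilbert--Schmidt norm, and whose compositions with the normalized traces converge to $\varphi$. Hence $\pi(\mathcal A)''$ is Connes embeddable, where $\pi$ is the GNS representation of $\varphi|_{\mathcal A}$.

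It remains to identify $\pi(\mathcal A)''$ with $\M$. The trace induced by $\varphi$ is faithful on $\pi(\mathcal A)''$, so \eqref{eq:a3} shows that $u\mapsto\pi(\mathbf U_u)$ is a representation of $\Gamma$. For $t\in\mathbb Q+i\mathbb Q$, we have $\operatorname{Re}\Tr((h+tz_u)h^{s-1})\le\|h+tz_u\|_s\|h\|_s^{s-1}$. Passing to the limit with the help of \eqref{eq:a1}, we get
\[
1+\operatorname{Re}\big(t\varphi(\mathbf U_u)\big)\le\|1+tu\|_s=1+\operatorname{Re}\big(t\tau(u)\big)+O(|t|^2).
\]
Letting $t\to0$ along the four half-axes gives $\varphi(\mathbf U_u)=\tau(u)$. Thus the representation has the same character as the inclusion $\Gamma\subset\M$, and it extends to a trace preserving isomorphism of $\M$ onto $\pi(\mathcal A)''$.
\end{proof}

\end{document}
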